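\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Weyl}{\mathbb W}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
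\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tslash}{/\!\!/\!\!/}

\begin{document}

\title[Reduction of Coulomb branches along a leg]{Hamiltonian reduction of Coulomb branches along a leg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a quiver has a leg $1-2-\cdots-n$, then $\GL(n)$ acts on its Coulomb branch. We determine the irreducible components of the hamiltonian reduction, for an arbitrary quiver and an arbitrary dimension vector. Each component is again a Coulomb branch, and the components are indexed by the minimal solutions of a system of linear inequalities.

For ordinary quivers this proves the quotient quiver subtraction conjecture of Hanany, Kalveks and Kumaran, and removes its selection rules. In the range of the conjecture we also show that the zero fiber of the moment map is a reduced complete intersection, and prove the predicted formula for the Hilbert series.
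\end{abstract}

\maketitle

\section{Introduction}

The Coulomb branch of a $3d$ $\mathcal N=4$ gauge theory, as defined by Braverman, Finkelberg and Nakajima \cite{BFN18}, is an affine Poisson variety with a hamiltonian torus action. Reduction by this torus is well understood: one replaces the gauge group by a normal subgroup \cite[Prop.~3.18]{BFN18}. For quiver gauge theories the torus often sits in a nonabelian group, which is not visible in the definition. The basic case is a quiver with a \emph{leg}, i.e., a chain of vertices of dimensions $1,2,\dots,n$ attached to the rest of the quiver at its last vertex. Then $\GL(n)$ acts on the Coulomb branch, and one asks for the hamiltonian reduction.

Hanany, Kalveks and Kumaran \cite{HKK23} proposed an answer, called \emph{quotient quiver subtraction}. Lay the quiver
\begin{equation}\label{eq:quot}
1-2-\cdots-n-\cdots-2-1
\end{equation}
along the leg, subtract the dimensions, and add framing to restore the balance of the surviving vertices. If \eqref{eq:quot} can be laid in several ways, take the union of the resulting Coulomb branches. They tested this by Hilbert series in many examples. It has since been extended to other groups \cite{BHK26a,BHK26b}; see also \cite{HKK24}. We know of no earlier proof.

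The conjecture comes with empirical selection rules. The theory has to be good or ugly, the edges covered by \eqref{eq:quot} have to be single, and the quiver may branch only under the last $2$. When it branches earlier, the reduction was found to have excess dimension (`incomplete Higgsing'), and \cite{HKK23} makes no prediction.

We solve the problem without selection rules. Let $C$ and $v$ be the Cartan matrix and the dimension vector of the quiver with the leg removed. Let $w_i$ be the number of edges between the end of the leg and the vertex $i$. Then the irreducible components of the reduction are the Coulomb branches with dimension vector $v-\beta$ and framing $nw-C\beta$, where $\beta\le v$ runs over the \emph{minimal} nonnegative integral solutions of
\[
C\beta\le nw,\qquad w\cdot\beta\ge n-1
\]
(Theorem~\ref{thm:main}). Under the selection rules these solutions are exactly the ways of laying \eqref{eq:quot}. In this case we also determine the scheme structure and all intersections of components (Theorem~\ref{thm:HKK}). As examples we reduce the minimal nilpotent orbit closure of $E_8$ by $\SL(n)$ for $2\le n\le 6$, and the Moore--Tachikawa varieties of type $A$ by one of their factors $\SL(n)$. The components need not have the same dimension.

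The idea is to pass to invariants first. This removes the leg and turns its last vertex into a framing, so the reduction is a Poisson subscheme of a smaller Coulomb branch. We locate this subscheme by the orders of vanishing at $z=0$ of the characteristic polynomials attached to the vertices. A Poisson bracket identity shows that the two inequalities above are necessary, and a degree estimate shows that they are sufficient. The proof also explains the role of $T^*\GL(n)$, the Coulomb branch of \eqref{eq:quot}, a point left open in \cite[\S2.3]{HKK23}. It is the local model of the moment map at the generic points of the zero fiber.

We use the localization technique of \cite[\S5]{BFN18}, the generators of Weekes \cite{Wee19}, and a version of the closed embeddings of Muthiah and Weekes \cite{MW24}. The group action and the description of $T^*\GL(n)$ as a Coulomb branch come from \cite{BFN19b}. Proposition~\ref{prop:prime} is related to work on symplectic leaves \cite{BSZ24,Web26}, but we prove what we need directly.

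Our quivers may have loops and multiple edges. We do \emph{not} treat non-simply-laced edges in the sense of \cite{NW23}, which are also allowed in \cite{HKK23}, nor the groups of \cite{BHK26a,BHK26b}. Outside the range of Theorem~\ref{thm:HKK} the reduction can be nonreduced, and we describe only its underlying variety.

In \S\ref{sec:leg} we recall monopole operators and state the two theorems. In \S\ref{sec:sub} we study subtraction of a dimension vector in general. The theorems are proved in \S\S\ref{sec:pfmain},~\ref{sec:pfHKK}, and \S\ref{sec:ex} contains examples.

\subsection*{Notation}
We work over $\CC$. For a finite quiver $Q=(Q_0,Q_1)$, let $a_{ij}$ be the number of edges between $i$ and $j$, a loop being counted twice. We put $C=(2\delta_{ij}-a_{ij})$ and $(\beta,\gamma)=\beta\cdot C\gamma$. The coordinate vectors of $\ZZ^{Q_0}$ are $\alpha_i$. Inequalities between vectors are componentwise, and $|\beta|=\sum\beta_i$. The positive part of a graded ring $\Lambda$ is $\Lambda^+$.

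\section{Quivers with a leg}\label{sec:leg}

\subsection{Monopole operators}

For $v,w\in\ZZ_{\ge0}^{Q_0}$ consider the group $\GL(V)=\prod\GL(V_i)$, $\dim V_i=v_i$, acting on
\[
\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_i\Hom(\CC^{w_i},V_i).
\]
Let $\cR$ be the variety of triples, $\cA(v,w)=H_*^{\GL(V)_\cO}(\cR)$ the Coulomb branch algebra, and $\cM(v,w)$ its spectrum. They do not depend on the orientation of $Q$.

Let $\ft$ be the diagonal Cartan subalgebra, with coordinates $x_{i,r}$ indexed by $\Omega=\{(i,r)\mid 1\le r\le v_i\}$, and let $\Weyl$ be the Weyl group. The ring $\Lambda(v)=\CC[\ft]^\Weyl$ is generated by the coefficients of the polynomials $P_i(z)=\prod_r(z-x_{i,r})$. Put
\[
\cK(v)=\CC(\ft)[u_{i,r}^{\pm1}],\qquad \{x_{i,r},u_{j,s}\}=\delta_{ij}\delta_{rs}u_{j,s},\qquad\{x,x\}=\{u,u\}=0 .
\]
By \cite[\S\S5,6]{BFN18}, $\cA(v,w)$ is a finitely generated Poisson subalgebra of $\cK(v)^\Weyl$, free over $\Lambda(v)$. The coweights $\lambda\in\ZZ^\Omega$ such that $u^\lambda$ occurs in an element will be called its \emph{charges}.

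A subset $\Gamma\subset\Omega$ has parts $\Gamma_i$ and \emph{size} $(\#\Gamma_i)_{i\in Q_0}$. Put $u^\Gamma=\prod_{(i,r)\in\Gamma}u_{i,r}$ and
\begin{gather*}
D_\Gamma=\prod_i\prod_{r\in\Gamma_i,\,s\notin\Gamma_i}(x_{i,r}-x_{i,s}),\qquad
e_\Gamma=D_\Gamma^{-1}\prod_{i\to j}\ \prod_{r\in\Gamma_i,\,s\notin\Gamma_j}(x_{i,r}-x_{j,s}),\\
f_\Gamma=D_\Gamma^{-1}\prod_{(i,r)\in\Gamma}x_{i,r}^{w_i}\ \prod_{j\to i}\ \prod_{r\in\Gamma_i,\,s\notin\Gamma_j}(x_{i,r}-x_{j,s}).
\end{gather*}
A \emph{dressing} of size $\gamma\le v$ is a polynomial $g$ in the coefficients of monic polynomials $p_i,q_i$ of degrees $\gamma_i$, $v_i-\gamma_i$. Its value at $p_i=\prod_{r\in\Gamma_i}(z-x_{i,r})$, $q_i=P_i/p_i$ is denoted by $g_\Gamma$. The \emph{monopole operators}
\begin{equation}\label{eq:EF}
E_\gamma(g)=\sum_{\Gamma\text{ of size }\gamma}g_\Gamma e_\Gamma u^\Gamma,\qquad
F_\gamma(g)=\sum_{\Gamma\text{ of size }\gamma}g_\Gamma f_\Gamma u^{-\Gamma}
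\end{equation}
belong to $\cA(v,w)$ by \cite[Prop.~6.6]{BFN18}. For $\gamma=0$ they are the elements of $\Lambda(v)$. We write $E_i=E_{\alpha_i}(1)$ and $F_i=F_{\alpha_i}(1)$.

We use the grading of the monopole formula. Thus $\deg x_{i,r}=2$, the bracket has degree $-2$, and the operators \eqref{eq:EF} have degree $\deg g+d_{v,w}(\gamma)$, where
\[
d_{v,w}(\gamma)=w\cdot\gamma-(\gamma,v-\gamma).
\]

The \emph{level sets} of a coweight $\lambda$ are the nonempty sets among $\Gamma_k^\pm=\{(i,r)\mid\pm\lambda_{i,r}\ge k\}$, $k\ge1$. A \emph{$\lambda$-monomial} is a product of an element of $\Lambda(v)$, one operator $E_\gamma(g)$ for each level set $\Gamma_k^+$, and one operator $F_\gamma(g)$ for each level set $\Gamma^-_k$. Here $\gamma$ is the size of the level set in question. Put $c_\lambda=\prod_ke_{\Gamma_k^+}f_{\Gamma_k^-}$. Call a $\Weyl$-stable set $S$ of coweights \emph{closed} if its dominant members form a lower set for the dominance order. The following is essentially \cite[\S6]{BFN18} and \cite{Wee19}.

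\begin{Proposition}\label{prop:span}
For closed $S$, let $\cA_S\subset\cA(v,w)$ consist of the elements with all charges in $S$. Then $\cA_S$ is the homology of the part of $\cR$ over the corresponding orbits in the affine Grassmannian, and it is spanned by the $\lambda$-monomials with $\lambda\in S$. In particular, the monopole operators generate $\cA(v,w)$.
\end{Proposition}

\begin{proof}
The orbits give a filtration of $\cA(v,w)$ with subquotients $\CC[\ft]^{\Weyl_\lambda}[\cR_\lambda]$. By the localization formula, a lift of $h[\cR_\lambda]$ has coefficient $\pm hc_\lambda$ at $u^\lambda$, and its charges outside $\Weyl\lambda$ are lower than $\lambda$. This gives the first assertion.

The coefficient of $u^\lambda$ in a $\lambda$-monomial is $c_\lambda$ times the product of its dressings, evaluated at the level sets. Call a maximal set of indices at one vertex on which $\lambda$ is constant a \emph{block}. The polynomial $\prod(z-x_{i,r})$ of a block is obtained by division from $P_i$ and the polynomials $p_i$ of the level sets. Hence the products of dressings span $\CC[\ft]^{\Weyl_\lambda}$, and we conclude by induction on $\lambda$.
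\end{proof}

\subsection{The group action}

Fix $n\ge2$. Add to $Q$ vertices $[1],\dots,[n]$, an arrow $[k]\to[k+1]$ for each $k<n$, and $w_i$ arrows $[n]\to i$ for each $i\in Q_0$. Denote the new quiver by $Q^{(n)}$. Let $\cA_n(v,w)$ and $\cM_n(v,w)$ be its Coulomb branch algebra and its Coulomb branch, for the dimension vector $(1,2,\dots,n;v)$ and \emph{zero} framing.

For $k<n$, the expressions for $E_{[k]}$ and $F_{[k]}$ are the classical limits of the Gelfand--Tsetlin formulas (see \cite{Mol06,WWY20}). Therefore there is an $n\times n$ matrix $X$ over $\cA_n(v,w)$, with entries of degree $2$, such that
\[
\{X_{ab},X_{cd}\}=\delta_{bc}X_{ad}-\delta_{ad}X_{cb},\qquad X_{k,k+1}=-E_{[k]},\qquad X_{k+1,k}=F_{[k]},
\]
and the upper left $k\times k$ corner of $X$ has characteristic polynomial $P_{[k]}$ for all $k\le n$. The entries are expressions in $x_{[k],r}$ ($k\le n$) and $u_{[k],r}$ ($k<n$) which do not depend on $Q,v,w$.

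\begin{Lemma}[{cf.\ \cite[Prop.~A.3]{BFN19b}}]
The matrix $X$ is the moment map of an action of $G=\GL(n)$ on $\cM_n(v,w)$, which preserves the grading.
\end{Lemma}

\begin{proof}
The bracket with $X_{ab}$ preserves degrees, and changes charges only at the vertices $[1],\dots,[n-1]$. Restrict the charges at all other vertices to a finite closed set. Then all but boundedly many level sets of a charge are supported on $[1],\dots,[n-1]$, and each of these contributes at least $(\gamma,\gamma)\ge2$ to the degree. By Proposition~\ref{prop:span}, the elements of a given degree with such charges form a finite dimensional space. So the Lie algebra action is locally finite. It integrates to $\GL(n)$ because $X_{kk}=\sum_rx_{[k],r}-\sum_rx_{[k-1],r}$ acts semisimply with integral eigenvalues.
\end{proof}

Let $I$ be the ideal generated by the entries of $X$. We study the schemes
\[
Z=\Spec\cA_n(v,w)/I,\qquad Y=\cM_n(v,w)\tslash G=\Spec\,(\cA_n(v,w)/I)^G .
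\]

\begin{Remark}\label{rem:center}
In \cite{HKK23} the gauge group is divided by the diagonal $\CC^\times$, and the resulting Coulomb branch $\cM^c$ is reduced by $\SL(n)$. This gives the same $Y$. Indeed, the product $U$ of all variables $u$ is an invertible function on $\cM_n(v,w)$, on which $G$ acts through $\det^{\pm1}$. Its hamiltonian flow translates all variables $x$ simultaneously, and adds scalars to $X$. Hence $\cM^c\cong\{U=1,\ \tr X=0\}$, and $Z$ is induced from the zero fiber of the moment map of $\SL(n)$ on $\cM^c$. Framed quivers are also covered: replacing the framing by a vertex of dimension $1$ presents their Coulomb branches in the form $\cM^c$.
\end{Remark}

\subsection{Irreducible components}

Put
\[
\fB=\{\beta\in\ZZ_{\ge0}^{Q_0}\mid C\beta\le nw,\ \ w\cdot\beta\ge n-1\}.
\]
This set does not depend on $v$.

\begin{Theorem}\label{thm:main}
The reduction $Y$ is a closed Poisson subscheme of $\cM(v,nw)$. Its irreducible components are in bijection with the minimal elements $\beta$ of $\fB$ which satisfy $\beta\le v$. The component corresponding to $\beta$, with its reduced structure, is isomorphic as a Poisson variety to $\cM(v-\beta,\,nw-C\beta)$.
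\end{Theorem}

In particular $Y$ is empty if there is no such $\beta$. The framing $nw-C\beta$ is the one which keeps the balance $nw-Cv$ unchanged. The proof occupies \S\ref{sec:pfmain}.

\subsection{Quotient quivers}\label{subsec:HKK}

Now we impose the conditions of \cite[\S2.2]{HKK23} on the shape of the quiver. Suppose that the leg extends to a chain $[1],\dots,[2n-2]$ in $Q^{(n)}$, with single edges between consecutive vertices. Suppose that the only other edges at these vertices are single edges from $[2n-2]$ to the vertices of a nonempty set $J$ outside the chain. (So the chain carries no loop.) The rest of the quiver is arbitrary. For $\emptyset\ne K\subset J$ put
\[
\beta^K=\sum_{k=1}^{n-2}(n-k)\,\alpha_{[n+k]}+\sum_{j\in K}\alpha_j,\qquad\beta^j=\beta^{\{j\}} .
\]
Together with the leg, $\beta^j$ is the quiver \eqref{eq:quot} laid so as to end at $j$.

One checks directly that $\beta^K\in\fB$. Conversely, let $\beta\in\fB$. Put $b_0=n$, $b_k=\beta_{[n+k]}$ for $1\le k\le n-2$, and $b_{n-1}=\sum_{j\in J}\beta_j$. The inequalities defining $\fB$ say that this sequence is convex and that $b_1\ge n-1$. Hence $b_k\ge n-k$ for all $k$. So \emph{the minimal elements of $\fB$ are the $\beta^j$, $j\in J$}.

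We assume $\beta^J\le v$. This loses nothing, since vertices of dimension $0$ can be deleted, and $Y$ is empty if $v_{[n+k]}<n-k$ for some $k\le n-2$. Put $\cM_K=\cM(v-\beta^K,nw-C\beta^K)$ and $\cM_j=\cM_{\{j\}}$.

\begin{Theorem}\label{thm:HKK}
\textup{(1)} The scheme $Z$ is a reduced complete intersection of codimension $n^2$ in $\cM_n(v,w)$. The scheme $Y$ is reduced, and $Y=\bigcup_{j\in J}\cM_j$.

\textup{(2)} The scheme-theoretic intersection of the $\cM_j$, $j\in K$, is $\cM_K$. There is an exact sequence of graded vector spaces
\[
0\to\CC[Y]\to\bigoplus_{\#K=1}\CC[\cM_K]\to\bigoplus_{\#K=2}\CC[\cM_K]\to\cdots\to\CC[\cM_J]\to0 .
\]
\end{Theorem}

This is proved in \S\ref{sec:pfHKK}. Suppose that the theory is good or ugly, i.e., $\CC[\cM^c]$ has a Hilbert series. By (1) and the Koszul resolution, the Weyl integral \cite[(2.1)]{HKK23} is the Hilbert series of $Y$. By (2) it equals the alternating sum \cite[(2.2)]{HKK23} of the Hilbert series of the $\cM_K$. This is the identity which was tested there.

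\section{Subtraction of a dimension vector}\label{sec:sub}

In this section $Q,v,w$ are arbitrary and no leg is involved. We write $\cA=\cA(v,w)$ and $\Lambda=\Lambda(v)$.

\subsection{Localization}

Let $t\in\ft$. For $c\in\CC$, the \emph{$c$-cluster} is the set of $(i,r)$ with $t_{i,r}=c$. Let $v^c$ be its size. Using the variables of each cluster, we embed
\[
\cA^t=\cA(v^0,w)\otimes\bigotimes_{c\ne0}\cA(v^c,0)
\]
into $\cK(v)$. Put $\Lambda^t=\bigotimes_c\Lambda(v^c)$, and let $O_t$ be its local ring at the image of $t$. It is a localization of an \'etale $\Lambda$-algebra.

\begin{Lemma}[{cf.\ \cite[\S5]{BFN18}}]\label{lem:loc}
We have $O_t\cA=O_t\cA^t$ in $\cK(v)$. This Poisson algebra, denoted by $R_t$, is isomorphic to $O_t\otimes_\Lambda\cA$ and to $O_t\otimes_{\Lambda^t}\cA^t$.
\end{Lemma}

\begin{proof}
A $\Lambda$-basis of $\cA$ consists of $\Weyl$-invariants, so it is linearly independent over $\CC(\ft)$ by Galois descent. The same argument applies to $\cA^t$. It remains to compare the $O_t$-spans of the monopole operators.

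Over $O_t$ we have $P_i=\prod_cP_i^c$ with pairwise coprime factors. A factorization $P_i=p_iq_i$ thus amounts to factorizations $P_i^c=p_i^cq_i^c$. Therefore the algebra of dressings of size $\gamma$, tensored with $O_t$ over $\Lambda$, is a product indexed by the decompositions $\gamma=\sum\gamma^c$, $\gamma^c\le v^c$. Its factors are the algebras of dressings for $\cA^t$, tensored with $O_t$. The idempotent of a factor selects the terms of \eqref{eq:EF} for which $\Gamma$ meets each $c$-cluster in a set of size $\gamma^c$.

On these terms, $e_\Gamma$ and $f_\Gamma$ differ from their counterparts for $\cA^t$ by resultants of polynomials from different clusters, and by powers of $p_i^c(0)$, $c\neq0$. All of these are invertible in the factor. So the spans coincide.
\end{proof}

\subsection{Closed embeddings}

Call $\beta\ge0$ \emph{admissible} for $w$ if $C\beta\le w$ and $d_{\beta,w}(\gamma)>0$ for all $0\ne\gamma\le\beta$. In this case $\cA(\beta,w)=\CC\oplus\fm$, where the ideal $\fm$ is generated by $\Lambda(\beta)^+$ and the monopole operators with $\gamma\ne0$.

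\begin{Lemma}\label{lem:pos}
Suppose $\beta\ge0$ and $C\beta\le w$.

\textup{(1)} If each connected component of the support of $\beta$ meets the support of $w$, then $\beta$ is admissible.

\textup{(2)} If $w\cdot\beta>0$, then $d_{\beta,w}(\gamma)\ge(w\cdot\gamma)^2/(w\cdot\beta)$ for $0\le\gamma\le\beta$.
\end{Lemma}

\begin{proof}
Write $\gamma_i=\xi_i\beta_i$ with $0\le\xi_i\le1$. Expanding the square gives the familiar identity
\[
(\gamma,\gamma)=\sum_i(C\beta)_i\beta_i\xi_i^2+\sum_{i\to j}\beta_i\beta_j(\xi_i-\xi_j)^2 .
\]
Also $(\gamma,\beta)=\sum_i(C\beta)_i\beta_i\xi_i$. Since $C\beta\le w$ and $\xi_i(1-\xi_i)\ge0$, we get
\[
d_{\beta,w}(\gamma)\ge\sum_iw_i\beta_i\xi_i^2+\sum_{i\to j}\beta_i\beta_j(\xi_i-\xi_j)^2 .
\]
Under the assumption of (1) the right hand side vanishes only for $\gamma=0$. Assertion (2) follows from the Cauchy--Schwarz inequality applied to the first sum.
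\end{proof}

For quivers without loops, embeddings of the following kind were constructed in \cite{MW24}.

\begin{Proposition}\label{prop:phi}
Let $\beta\le v$ be admissible for $w$. There is a surjective graded homomorphism
\[
\varphi_\beta\colon\cA(v,w)\to\cA(v-\beta,w-C\beta)
\]
which kills $E_\gamma(g)$, $F_\gamma(g)$ if $\gamma\not\le v-\beta$, and sends them to $E_\gamma(g')$, $F_\gamma(g')$ otherwise. Here $g'$ is obtained from $g$ by substituting $z^{\beta_i}q_i$ for $q_i$.

For any $t\in\ft$ whose $0$-cluster has size $\beta$, we have $\ker\varphi_\beta=\cA\cap\fm R_t$. If $\fm$ is a Poisson ideal, then $\varphi_\beta$ is a Poisson homomorphism.
\end{Proposition}

\begin{proof}
Let $t'$ be obtained from $t$ by deleting the $0$-cluster. By Lemma~\ref{lem:loc},
\[
R_t/\fm R_t=O_{t'}\otimes_{\Lambda^{t'}}\bigotimes_{c\ne0}\cA(v^c,0)\subset\cK(v-\beta).
\]
We compute the images of the operators \eqref{eq:EF} in this ring. By the proof of Lemma~\ref{lem:loc}, the terms for which $\Gamma$ meets the $0$-cluster add up to an element of $\fm R_t$. In the other terms we set the variables of the $0$-cluster equal to zero. Put $o_i=\sum_{i\to j}\beta_j$ and $o_i'=\sum_{j\to i}\beta_j$. Then $g$ becomes $g'$, while $e_\Gamma$ and $f_\Gamma$ become their counterparts for $\cA(v-\beta,0)$, multiplied respectively by
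\[
\prod_{(i,r)\in\Gamma}x_{i,r}^{\,o_i-\beta_i}\qquad\text{and}\qquad\prod_{(i,r)\in\Gamma}x_{i,r}^{\,w_i+o'_i-\beta_i}.
\]
Compose with the Poisson automorphism $u_{i,r}\mapsto x_{i,r}^{\beta_i-o_i}u_{i,r}$ of $\cK(v-\beta)$. The first factor disappears, and the exponent in the second becomes $w_i+o_i+o_i'-2\beta_i=(w-C\beta)_i$. So we obtain the stated formulas, which do not depend on $t$. The image is $\cA(v-\beta,w-C\beta)$ by Proposition~\ref{prop:span}. The map is graded because $d_{v-\beta,w-C\beta}=d_{v,w}$. The last two assertions are clear from the construction.
\end{proof}

Let $\cM^\beta\subset\cM(v,w)$ be the irreducible subvariety defined by $\varphi_\beta$. Its image in $\Spec\Lambda$ is the affine subspace
\[
B_\beta=\{z^{\beta_i}\text{ divides }P_i\text{ for all }i\}
\]
of codimension $|\beta|$. If $\beta'\le\beta$ are both admissible, then $\beta-\beta'$ is admissible for $w-C\beta'$, and the formulas give
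\begin{equation}\label{eq:trans}
\varphi_\beta=\varphi_{\beta-\beta'}\circ\varphi_{\beta'},\qquad\text{hence}\qquad\cM^\beta\subset\cM^{\beta'}.
\end{equation}

\subsection{Poisson subvarieties}

For a rational function of $z$, let $[\ ]_-$ denote the function minus its polynomial part. We treat $z$ as a constant for the bracket.

\begin{Lemma}\label{lem:bracket}
If there is no loop at $i$, then
\[
\{\{\log P_i(z),E_i\},F_i\}=\left[\frac{H_i(z)}{P_i(z)^2}\right]_-,\qquad H_i(z)=z^{w_i}\prod_{j\ne i}P_j(z)^{a_{ij}} .
\]
\end{Lemma}

\begin{proof}
Drop the index $i$, and write $E=\sum e_ru_r$, $F=\sum f_ru_r^{-1}$. Then $e_rf_r=H(x_r)/\prod_{s\ne r}(x_r-x_s)^2$, and $\{\log P,E\}=-\sum_r e_ru_r/(z-x_r)$. We use
\[
\{au^\lambda,bu^\mu\}=(b\,\partial_\mu a-a\,\partial_\lambda b)u^{\lambda+\mu}.
\]
For $r\ne s$ the coefficient of $u_ru_s^{-1}$ in the double bracket is a multiple of
\[
\partial_s\log e_r+\partial_r\log f_s=(x_r-x_s)^{-1}+(x_s-x_r)^{-1}=0 .
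\]
The remaining terms are $\partial_r\bigl(e_rf_r/(z-x_r)\bigr)$. These are the principal parts of $H/P^2$ at the points $z=x_r$.
\end{proof}

\begin{Proposition}\label{prop:prime}
Let $\fp\subset\cA$ be a Poisson prime ideal, and let $\beta_i$ be the order of vanishing at $z=0$ of $P_i(z)$ modulo $\fp$. Then $\beta$ is admissible for $w$, and the subvariety defined by $\fp$ is contained in $\cM^\beta$.
\end{Proposition}

\begin{proof}
Let $\kappa$ be the fraction field of $\cA/\fp$. Hamiltonian derivations act on $\kappa(z)$, kill $z$, and preserve the local ring at $z=0$. Since $P_i$ is $z^{\beta_i}$ times a unit of that ring, the left hand side in Lemma~\ref{lem:bracket} has no pole at $0$. Hence $2\beta_i\le w_i+\sum_ja_{ij}\beta_j$ if there is no loop at $i$. At a vertex with a loop this inequality is automatic. So $C\beta\le w$.

Take a general closed point of the subvariety, and lift its image in $\Spec\Lambda$ to $t\in\ft$. The $0$-cluster of $t$ has size $\beta$. As $R_t$ is a localization of an \'etale $\cA$-algebra, $\fp R_t$ is a Poisson ideal. It is proper by the choice of $t$, so $\fp R_t\cap\cA=\fp$ by flatness.

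The constant terms of the $P_i^c$, $c\ne0$, are units in $O_t$. Hence $P_i^0\equiv z^{\beta_i}$ modulo $\fp R_t$, i.e., $\Lambda(\beta)^+\subset\fp R_t$. The bracket with the sum of the roots of $P_i^0$ multiplies a monopole operator of $\cA(\beta,w)$ by $\pm\gamma_i$. Therefore $\fp R_t$ contains all such operators with $\gamma\ne0$.

Suppose that a component of the support of $\beta$ misses the support of $w$. The restriction $\gamma$ of $\beta$ to this component satisfies $E_\gamma(1)F_\gamma(1)=1$ in $\cA(\beta,w)$, a contradiction. So $\beta$ is admissible by Lemma~\ref{lem:pos}(1). Finally $\fm R_t\subset\fp R_t$, whence $\ker\varphi_\beta\subset\fp$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

We apply \S\ref{sec:sub} to $Q$ with the framing $nw$, and also to $Q^{(n)}$. Note that a minimal element $\beta$ of $\fB$ is admissible for $nw$. Indeed, if a component of its support missed the support of $w$, we could delete this component and stay in $\fB$. So Lemma~\ref{lem:pos}(1) applies.

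\subsection{Invariants}

Let $\Lambda_{[k]}$ be the ring generated by the coefficients of $P_{[k]}$. Let $\widetilde\cA\subset\cA_n(v,w)$ be generated by $\Lambda_{[n]}$ and the monopole operators whose size and dressing involve only $Q_0$. This is the deformation of $\cA(v,nw)$ by the flavor symmetry group $\GL(V_{[n]})$. Thus $\widetilde\cA/(\Lambda_{[n]}^+)=\cA(v,nw)$ by \cite[\S3(viii)]{BFN18}, and the quotient map preserves the names of the monopole operators.

\begin{Lemma}\label{lem:inv}
We have $\cA_n(v,w)^G=\widetilde\cA$.
\end{Lemma}

\begin{proof}
The elements of $\widetilde\cA$ involve no variable $u$ of the leg, and no $x_{[k],r}$ with $k<n$. So they commute with $X$.

Conversely, an invariant $a$ commutes with $\Lambda_{[1]},\dots,\Lambda_{[n]}$, since these consist of polynomials in the entries of $X$. Hence the charges of $a$ vanish on the leg. By Proposition~\ref{prop:span}, $a\in\Lambda_{[1]}\otimes\cdots\otimes\Lambda_{[n-1]}\otimes\widetilde\cA$. For $k<n$ we have
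\[
0=\{a,E_{[k]}\}=\sum_r\frac{\partial a}{\partial x_{[k],r}}\,e_{\{([k],r)\}}u_{[k],r}.
\]
So $a$ does not depend on the $x_{[k],r}$, and $a\in\widetilde\cA$.
\end{proof}

(This also follows from \cite[Th.~2.11]{BFN19b}, where the leg is identified with the regular sheaf on the affine Grassmannian.)

Since $G$ is reductive, $\CC[Y]=\widetilde\cA/(I\cap\widetilde\cA)$. The ideal $I\cap\widetilde\cA$ is Poisson and contains $\Lambda^+_{[n]}$. Hence $Y$ is a closed Poisson subscheme of $\cM(v,nw)$. We denote its ideal in $\cA(v,nw)$ by $\bar I$.

\subsection{An upper bound}\label{subsec:upper}

Put $P=\prod_iP_i^{w_i}$, and apply Lemma~\ref{lem:bracket} to the vertex $[n]$ of $Q^{(n)}$. We have
\[
\log P_{[n]}(z)=n\log z-\sum_{k\ge1}\frac{\tr X^k}{kz^k}.
\]
Now $\tr X^k\in I^k$, and a derivation sends $I^k$ into $I^{k-1}$. So the coefficient of $z^{-k}$ in the double bracket lies in $I$ for $k\ge3$. On the other hand $P_{[k]}\equiv z^k$ modulo $I$, so the double bracket is congruent to $[P(z)/z^{n+1}]_-$. Therefore
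\begin{equation}\label{eq:div}
z^{n-1}\text{ divides }P(z)\text{ modulo }\bar I .
\end{equation}

Let $\fp$ be a minimal prime over $\bar I$. It is Poisson, as the characteristic is zero. Its vector of orders $\beta\le v$ satisfies $C\beta\le nw$ by Proposition~\ref{prop:prime}, and $w\cdot\beta\ge n-1$ by \eqref{eq:div}. So $\beta\in\fB$. Choosing a minimal element of $\fB$ below $\beta$, and using Proposition~\ref{prop:prime} and \eqref{eq:trans}, we get an inclusion of sets
\begin{equation}\label{eq:upper}
Y\subset\bigcup\cM^\beta\qquad(\beta\text{ minimal in }\fB,\ \beta\le v).
\end{equation}

\subsection{The case $v=\beta$}

\begin{Lemma}\label{lem:nonempty}
If $\beta\in\fB$, then $I$ is a proper ideal of $\cA_n(\beta,w)$.
\end{Lemma}

\begin{proof}
Suppose not. Then $1=\tr(X\psi)$ for a matrix $\psi$ over $\cA_n(\beta,w)$. Averaging over $G$ and taking a homogeneous component, we may assume that $\psi$ has degree $-2$ and transforms in the same way as $X$. The latter means that $\{X_{ab},\psi\}=[\mathsf E_{ba},\psi]$, where $\mathsf E_{ba}$ is the matrix unit.

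We first restrict the charges of $\psi$. Write $x_r=x_{[n],r}$, and let $\pi_r=\prod_{s\ne r}(X-x_s)/(x_r-x_s)$ be the spectral projectors of $X$. Their entries commute with all the $x_s$. The identity $\{\tr X^{k+1},\psi\}=(k+1)[X^k,\psi]$ reads
\[
\sum_rx_r^k\{x_r,\psi\}=\sum_rx_r^k[\pi_r,\psi]\qquad(k\ge0).
\]
Hence $\{x_r,\psi\}=[\pi_r,\psi]$. So the charges of $\pi_a\psi\pi_b$ restrict to $\varepsilon_a-\varepsilon_b$ at the vertex $[n]$, where $\varepsilon_a$ is a coordinate vector. The coweights whose restriction to $[n]$ is zero or a root form a closed set. Every level set of such a coweight has at most one element at $[n]$. By Proposition~\ref{prop:span}, we get a contradiction once we show that these level sets contribute nonnegative degrees.

Consider a level set of size $(\gamma_{[1]},\dots,\gamma_{[n]};\gamma)$. Put $k=\gamma_{[n]}$, $\gamma_{[0]}=0$, $N=w\cdot\beta$ and $m=w\cdot\gamma$. The function $d$ for $Q^{(n)}$ is the sum of three contributions:
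\begin{align*}
&\textstyle\sum_{l=1}^n(\gamma_{[l]}-\gamma_{[l-1]})^2+k^2-(n+1)k&&\text{from the leg,}\\
&k(N-m)+(n-k)m&&\text{from the edges between $[n]$ and $Q_0$,}\\
&d_{\beta,nw}(\gamma)-nm&&\text{from $Q$.}
\end{align*}
The sum of squares is at least $k$, and $d_{\beta,nw}(\gamma)\ge nm^2/N$ by Lemma~\ref{lem:pos}(2). Therefore
\begin{equation}\label{eq:deg}
d\ge k(k-n+N-2m)+\frac{nm^2}N .
\end{equation}
For $k=0$ this is nonnegative. For $k=1$ we minimize over real $m$, and use $N\ge n-1$:
\[
d\ge N-n+1-\frac Nn=\frac{(n-1)(N-n)}n\ge-\frac{n-1}n>-1 .
\]
Since $d$ is an integer, $d\ge0$.
\end{proof}

Now let $\beta$ be minimal in $\fB$. By the lemma there is a homomorphism $\zeta\colon\cA_n(\beta,w)\to\CC$ which kills $X$. It defines a point of $Y\subset\cM(\beta,nw)$. For $v=\beta$ the right hand side of \eqref{eq:upper} is the single point defined by $\fm$. Thus $\fm$ is the radical of $\bar I$, and in particular it is a Poisson ideal. Moreover, $\zeta$ kills the monopole operators of nonzero size supported on $Q_0$, and $\zeta(P_i)$ is a power of $z$ for every vertex $i$ of $Q^{(n)}$.

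\subsection{Completion of the proof}

Let $\beta\le v$ be minimal in $\fB$. Apply Lemma~\ref{lem:loc} to $Q^{(n)}$, at a point $t$ whose $0$-cluster has size $(1,\dots,n;\beta)$. The tensor factor attached to this cluster is $\cA_n(\beta,w)$. Applying $\zeta$ to it, we obtain a homomorphism
\[
\cA_n(v,w)\to R_t\to R_t/(\ker\zeta)R_t\subset\cK(v-\beta).
\]
The entries of $X$ are the same expressions for $v$ and for $\beta$, so this homomorphism kills $I$. Its restriction to $\widetilde\cA$ kills $\Lambda_{[n]}^+$. By the properties of $\zeta$ just noted, the computation in the proof of Proposition~\ref{prop:phi} applies verbatim to the generators of $\widetilde\cA$. It shows that the induced map on $\cA(v,nw)$ is $\varphi_\beta$, up to the automorphism of $\cK(v-\beta)$ used there. Hence $\bar I\subset\ker\varphi_\beta$, i.e., $\cM^\beta\subset Y$.

So \eqref{eq:upper} is an equality. For distinct minimal $\beta$ none of the images $B_\beta$ contains another, hence the $\cM^\beta$ are the irreducible components. The maps $\varphi_\beta$ are Poisson because the ideals $\fm$ are. This proves Theorem~\ref{thm:main}.\qed

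\section{Proof of Theorem~\ref{thm:HKK}}\label{sec:pfHKK}

We keep the assumptions of \S\ref{subsec:HKK}. Each $\beta^K$ is admissible by Lemma~\ref{lem:pos}(1), so $\cM_K$ is the subvariety $\cM^{\beta^K}$ of $\cM(v,nw)$.

\subsection{Reducedness}

Let $\varpi$ be the morphism from $\cM_n(v,w)$ to the space of polynomials $(P_i)$, where $i$ runs over all vertices of $Q^{(n)}$. It is flat. Let $\widetilde B_j$ be the affine subspace on which $P_{[k]}=z^k$ for $k\le n$, and $z^{\beta^j_i}$ divides $P_i$ for $i\in Q_0$. Its codimension is the sum of the entries of \eqref{eq:quot}, namely $n^2$. By \eqref{eq:upper}, $Z$ is contained in the union of the $\varpi^{-1}(\widetilde B_j)$.

By flatness, every component of $\varpi^{-1}(\widetilde B_j)$ has codimension $n^2$ and dominates $\widetilde B_j$. But $Z$ is defined by $n^2$ equations. So every component of $Z$ is one of these. Coulomb branches have symplectic singularities \cite{Bel23}, hence are Cohen--Macaulay. Therefore $Z$ is a complete intersection and is Cohen--Macaulay. It is enough to show that $Z$ is smooth at its points over a general point of $\widetilde B_j$.

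At such a point the $0$-cluster has size $(1,\dots,n;\beta^j)$, and all other clusters are singletons. By Lemma~\ref{lem:loc}, $\cM_n(v,w)$ is \'etale locally the product of $\cM_n(\beta^j,w)$ and the cotangent bundle of a torus, and $X$ is pulled back from the first factor. Loops at $j$ have no effect on this factor, as the dimension at $j$ is $1$. So it is the Coulomb branch of \eqref{eq:quot}.

By \cite[\S5(i)]{BFN19b}, which relies on \cite{BP08}, this Coulomb branch is $T^*\GL(n)$, and $G$ acts by translations on one side. In particular the variety is smooth and the action is free. The Poisson structure is symplectic \cite[\S6(vii)]{BFN18}, so the moment map is a submersion. Thus $Z$ is generically smooth, hence reduced. Then $Y$ is reduced as well, and (1) follows from Theorem~\ref{thm:main}.

\subsection{Intersections}

We find bases of the associated graded spaces which are compatible with all the maps $\varphi_\beta$. Filter each Coulomb branch algebra by the subspaces $\cA_S$ for the closed sets $S=\{\lambda\mid\|\lambda\|^2\le e\}$, $e\ge0$, where $\|\lambda\|^2=\sum\lambda_{i,r}^2$.

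Consider the product of monopole operators in a $\lambda$-monomial. Each of its charges is obtained by choosing subsets of the prescribed sizes, and adding their characteristic functions with signs. The norm of this charge is at most $\|\lambda\|$. Equality holds exactly when the positive subsets are nested, the negative subsets are nested, and the two families are disjoint from each other. This remains true if the dimension vector is replaced by a smaller one. Together with Proposition~\ref{prop:span}, it shows that taking the coefficient of $u^\lambda$ and dividing by $c_\lambda$ gives an isomorphism
\[
\gr\cA\cong\bigoplus_{\lambda\text{ dominant}}\CC[\ft]^{\Weyl_\lambda}.
\]

The map $\varphi_\beta$ sends a $\lambda$-monomial to zero or to a product of the same shape. So it preserves the filtration. The map $\gr\varphi_\beta$ kills the summand of $\lambda$, unless $\lambda$ has at least $\beta_i$ zero entries at each vertex $i$. In the latter case it deletes $\beta_i$ zero entries, and sets the corresponding variables equal to $0$.

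The space $\gr\cA$ has a basis of pairs $b$, each consisting of a dominant $\lambda$ and a monomial in the elementary symmetric functions of the blocks of $\lambda$. Let $l_i$ be the largest index of an elementary symmetric function of the zero block at $i$ which occurs in the monomial, or $0$ if none occurs. Put
\[
s(b)_i=l_i+\#\{r\mid\lambda_{i,r}\ne0\}.
\]
By changing the number of zero entries, we regard $b$ as a basis vector for every dimension vector $\ge s(b)$. Then
\begin{equation}\label{eq:basis}
\gr\varphi_\beta(b)=\begin{cases}b&\text{if }s(b)\le v-\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}

For a basis vector $b$ of $\gr\cA(v,nw)$ put $J_b=\{j\in J\mid s(b)\le v-\beta^j\}$. Since $\beta^K$ is the componentwise maximum of the $\beta^j$, $j\in K$, we have $s(b)\le v-\beta^K$ if and only if $K\subset J_b$. By \eqref{eq:basis}, $\gr\ker\varphi_{\beta^K}$ is the sum of the $\gr\ker\varphi_{\beta^j}$, $j\in K$. Hence $\ker\varphi_{\beta^K}=\sum_{j\in K}\ker\varphi_{\beta^j}$, which is the first assertion of (2).

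Using \eqref{eq:trans} and the usual signs, form the complex
\[
\cA(v,nw)\to\bigoplus_{\#K=1}\CC[\cM_K]\to\bigoplus_{\#K=2}\CC[\cM_K]\to\cdots\to\CC[\cM_J]\to0 .
\]
Its associated graded complex is a direct sum over $b$. If $J_b=\emptyset$, the summand is concentrated in the first term. Otherwise it is the augmented cochain complex of the simplex on $J_b$, which is exact. The filtrations are exhaustive and bounded below, so our complex is exact except at its first term. By (1), the image of the first map is $\CC[Y]$. This proves (2).\qed

\section{Examples}\label{sec:ex}

\subsection{The minimal nilpotent orbit of $E_8$}

Let $Q$ be of finite type, and suppose $Cv=nw$. Put $\omega=\sum w_i\omega_i$. By \cite{BFN19a}, $\cM(v-\beta,nw-C\beta)$ is the affine Grassmannian slice $\overline{\mathcal W}{}^\lambda_0$ with $\lambda=n\omega-\beta$, up to the involution $-w_0$. Thus the components of $Y$ correspond to the maximal dominant $\lambda\le n\omega$ with $\langle\omega,n\omega-\lambda\rangle\ge n-1$.

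For the affine quiver of type $E_8$ and its minimal imaginary root, $\cM^c$ is the closure of the minimal nilpotent orbit. The long leg has dimensions $1,\dots,6$. The reductions by $\SL(n)$ are as follows, in Bourbaki's numbering.
\[
\begin{array}{c|c|c|l|l}
n&Q&\omega&\text{components }\lambda&\text{dimensions}\\\hline
2&E_7&\omega_7&\omega_6&52\\
3&E_6&\omega_1&\omega_4&42\\
4&D_5&\omega_5&2\omega_2,\ \ \omega_1+2\omega_4&28,\ 28\\
5&A_4&\omega_2&2\omega_3+\omega_4,\ \ 2\omega_1+2\omega_4&16,\ 16\\
6&A_1\times A_2&(\omega_1;\omega_1)&(0;2\omega_1+2\omega_2),\ \ (2\omega_1;3\omega_2),\ \ (4\omega_1;0)&8,\ 8,\ 4
\end{array}
\]
The first three rows are covered by Theorem~\ref{thm:HKK}, and are the cases considered in \cite[\S8]{HKK23}. In the last two rows the selection rules fail, and the dimensions exceed $58-2(n^2-1)$.

\subsection{Star shaped quivers}

Take the quiver with a central vertex of dimension $n$ and $h+1$ legs $1-2-\cdots-n$. Then $\cM^c$ is the Moore--Tachikawa variety of $\SL(n)$ for the sphere with $h+1$ punctures \cite{MT12}, \cite[\S5]{BFN19b}. We reduce by the group of one puncture. Here $Q$ consists of $h$ copies of $A_{n-1}$, and $\cM(v,nw)$ is the product of $h$ nilpotent cones.

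For one copy, a dominant $n\omega_1-\beta$ is a partition of $n$ with largest part $n-\beta_1$. The corresponding slice is the closure of the nilpotent orbit of this Jordan type \cite{Lus81}. Put $\cN_k=\{y\in\mathfrak{sl}(n)\mid y^k=0\}$. By Theorem~\ref{thm:main}, the components of the reduction are isomorphic to the products
\[
\cN_{k_1}\times\cdots\times\cN_{k_h},\qquad 1\le k_l\le n,\qquad\sum_l(n-k_l)=n-1 .
\]
For $n=3$ and $h=2$ this is a reduction of the minimal nilpotent orbit closure of $E_6$. It has three components, of dimensions $6$, $8$ and $6$.

\subsection{Loops and multiple edges}

Let $Q$ be the Jordan quiver and $w=1$. Then $C=0$, and the only minimal element of $\fB$ is $n-1$. For $v\ge n-1$, the variety underlying $Y$ is $\cM(v-n+1,n)=\operatorname{Sym}^{v-n+1}(\CC^2/\ZZ_n)$; see \cite{BFN19a} for this identification.

Finally, let $Q$ be a single vertex, with $n=2$, $w=2$ and $v=1$. Then $Y$ is supported at one point. Write $P_1=z-x$, so that $x^2\in\bar I$ by \eqref{eq:div}. The computation leading to \eqref{eq:deg} gives $d\ge1$ for every nonempty level set with $k\le1$. So a matrix $\psi$ of degree $0$ which transforms like $X$ is a constant scalar. The degree $2$ part of $I\cap\widetilde\cA$ is therefore spanned by $\tr X$, and $x\notin\bar I$. Hence $Y$ is not reduced. This shows that the assumption of single edges in Theorem~\ref{thm:HKK} cannot be dropped.

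\end{document}
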